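# A short proof of the convergence of CEDAS, with a better dependence on the spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Pu proved that CEDAS, a compressed decentralized stochastic gradient method, attains the rate of centralized SGD. Their transient times are $O(n^3C^6/(1-\lambda_2)^4)$ for nonconvex objectives and $O(nC^3/(1-\lambda_2)^2)$ for strongly convex ones. We derive both of their convergence theorems from one inequality, which comes from completing a square in two ways. The proof is self-contained, gives smaller constants, and covers a larger range of parameters. In this range the transient times fall to $O(n^3(1+C)^6/(1-\lambda_2)^2)$ and $O(n(1+C)^3/(1-\lambda_2))$.

## 1. Known results and what is new

Let $n$ be the number of agents, $1-\lambda_2$ the spectral gap, and $C$ the variance parameter of an unbiased compressor. The *transient time* is the number of iterations $K$ after which the centralized rate holds. That rate is $O(1/\sqrt{nK})$ for nonconvex objectives and $O(1/(nK))$ for strongly convex ones. For $C\ge1$, the dominant terms are as follows, with logarithms suppressed in the cited results.

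| Method | Nonconvex | Strongly convex |
|---|---|---|
| Uncompressed exact diffusion [2, 3, 4] | $n^3/(1-\lambda_2)^2$ | $n/(1-\lambda_2)$ |
| CEDAS, Huang and Pu [1] | $n^3C^6/(1-\lambda_2)^4$ | $nC^3/(1-\lambda_2)^2$ |
| CED-EF, Alghunaim and Yuan [5] | $n^3C^4/(1-\lambda_2)^4$ | $nC^2/(1-\lambda_2)^2$ |
| CEDAS, this paper | $n^3C^6/(1-\lambda_2)^2$ | $nC^3/(1-\lambda_2)$ |

CED-EF is a different algorithm, and its dependence on $C$ remains better than ours. The analysis of LEAD [6], the precursor of CEDAS, requires every local objective to be strongly convex and does not give the speedup in $n$.

To my knowledge, the only previous proof of the CEDAS theorems is the original one. It uses eleven lemmas, together with a decomposition of the nonsymmetric primal–dual iteration matrix imported from [2]. It tracks three coupled recursions in the resulting coordinates.

This paper makes two contributions.

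1. **A shorter proof.** Lemma 3 replaces the matrix decomposition and the coupled consensus and compression recursions. It works in the algorithm's own variables, for both constant and decreasing stepsizes. The rest is a standard SGD argument. The resulting Theorems 1 and 2 imply Theorems 1 and 3 of [1], constants included (see the Appendix).
2. **A weaker hypothesis.** In [1] the consensus stepsize must satisfy $\gamma\le\alpha^2(1-\lambda_2)/(15872C)$. We replace this by $\gamma\le\alpha^2/(64C)$, which does not involve the graph. This halves the exponent of the spectral gap in both transient times.

The idea is that both the compression error and the change in the local gradients are controlled by how far the iterates move. The energy dissipated by a communication step pays for that movement directly.

Several ingredients are borrowed. The metric $M$ below comes from convex analyses of NIDS [7, 8], where it measures distance to the optimum. The contraction of the compression memory is that of DIANA [9]. Charging errors to the step length is familiar from EF21 [10] and Prox-PDA [11]. In [1, 3] the dual variable is shifted by the gradients at the average iterate; we use the gradients at the local iterates.

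## 2. Setting and results

There are $n\ge2$ agents, who minimize $f=\frac1n\sum_i f_i$ on $\mathbb R^p$. Each $\nabla f_i$ is $L$-Lipschitz, and $f^*=\inf f>-\infty$. The mixing matrix $W$ is symmetric, satisfies $W\mathbf 1=\mathbf 1$, and has eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n\ge0$. Put
$$A=\tfrac\gamma2(I-W),\qquad \rho=\tfrac\gamma2(1-\lambda_2).$$

For $X\in\mathbb R^{n\times p}$ with rows $x_i$, let $\bar x$ be the mean row and let $\nabla F(X)$ have rows $\nabla f_i(x_i)$. CEDAS starts from given $X_{-1},H_0$ and sets $D_0=0$ and $X_0=X_{-1}-\eta_{-1}G_{-1}$. For $k\ge0$ it computes
$$
\begin{aligned}
Y_k&=X_k-\eta_kG_k-D_k, & \hat Y_k&=H_k+\mathcal C(Y_k-H_k),\\
D_{k+1}&=D_k+A\hat Y_k, & H_{k+1}&=(1-\alpha)H_k+\alpha\hat Y_k,\\
X_{k+1}&=Y_k-A\hat Y_k.
\end{aligned}\tag{1}
$$
This is Algorithm 1 of [1] in matrix form. The noise assumptions are also those of [1].

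- Given the past, the rows of $G_k-\nabla F(X_k)$ are independent and centered, each with second moment at most $\sigma^2$.
- Given the past and $G_k$, the compression error $E_k=\hat Y_k-Y_k$ is centered, with second moment at most $C\|Y_k-H_k\|_F^2$. Here $C\ge0$.

Throughout we assume, for $k\ge0$,
$$
0<\alpha\le\frac1{4(1+C)},\qquad 0<\gamma\le\min\Big\{\frac\alpha2,\frac{\alpha^2}{64C}\Big\},\qquad 0<\eta_{k+1}\le\eta_k\le\frac{\rho}{16L}.\tag{2}
$$
In particular $\rho\le\gamma/2\le\alpha/4\le1/16$.

**All norms include the expectation.** For random matrices set
$$\langle Z,Z'\rangle=\tfrac1n\mathbb E\operatorname{tr}(Z^\top Z'),\qquad \|Z\|^2=\langle Z,Z\rangle,\qquad \|Z\|_B^2=\langle Z,BZ\rangle .$$
For random vectors set $\|z\|^2=\mathbb E|z|^2$. All iterates have finite norm, by induction on $k$.

Let $P=I-\frac1n\mathbf 1\mathbf 1^\top$, so that $\|Z\|^2=\|PZ\|^2+\|\bar z\|^2$. Let $M=A^\dagger-P$, where $\dagger$ denotes the pseudoinverse. Since $\rho P\preceq A\preceq\frac12P$,
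$$
0\preceq M\preceq I/\rho,\qquad MA=P-A\succeq\rho M,\qquad A(P+M)A=A,\qquad A-A^2\succeq A^2.\tag{3}
$$
Let $g_k$ be the mean row of $\nabla F(X_k)$, and define
$$a_k=\mathbb Ef(\bar x_k)-f^*,\qquad U_k=D_k+\eta_k\nabla F(X_k),\qquad b=2\gamma C/\alpha .$$
Our potential is
$$\Phi_k=\|PX_k\|^2+\|U_k\|_M^2+b\,\|Y_k-H_k\|^2 .$$

**Theorem 1 (nonconvex case).** Assume (2), with $\eta_k=\eta$ for all $k\ge-1$. For every $K\ge1$,
$$
\frac1K\sum_{k=-1}^{K-2}\|\nabla f(\bar x_k)\|^2\le\frac{2a_{-1}}{\eta K}+\frac{L\eta\sigma^2}{n}+\frac{4L^2\eta^2\sigma^2}{\rho}+\frac{L^2\|PX_{-1}\|^2}{K}+\frac{2L^2\Phi_0}{\rho K}.
$$

**Theorem 2 (strongly convex case).** Let $f$ be $\mu$-strongly convex with minimizer $x^*$; the $f_i$ need not be convex. Put $\kappa=L/\mu$ and $\zeta^2=\frac1n\sum_i|\nabla f_i(x^*)|^2$. Take $\alpha,\gamma$ as in (2) and
$$\eta_k=\frac{\theta}{\mu(k+m)},\qquad\theta\ge8,\qquad m\ge\frac{16\theta\kappa}{\rho}.$$
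Then for every $k\ge0$, with $t=k+m$ and $\Psi_0=a_0+3\eta_0L^2\Phi_0/\rho$,
$$
\begin{aligned}
\frac1n\sum_i\mathbb E|x_{i,k}-x^*|^2\le{}&\frac{4\kappa\theta\sigma^2}{\mu^2nt}+\frac{60\kappa^2\theta^2\sigma^2}{\mu^2\rho t^2}+\frac{1620\kappa^2\theta^2\zeta^2}{\mu^2\rho^3t^4}\\
&+\frac{4\Psi_0}{\mu}\Big(\frac mt\Big)^{\theta}+\Big(1-\frac\rho3\Big)^k\Phi_0 .
\end{aligned}
$$

In the proofs we often drop the index $k$ and write $+$ for $k+1$.

## 3. The network inequality

**Lemma 3.** Assume (2), and let $\varepsilon_k=(\eta_k-\eta_{k+1})\|\nabla F(X_k)\|$. For $k\ge0$,
$$\Phi_{k+1}\le\Big(1-\frac\rho2\Big)\Phi_k+\frac12\eta_k^2\|g_k\|^2+2\eta_k^2\sigma^2+\frac{27\varepsilon_k^2}{\rho^2}.$$

*Proof.* Put $T=\|Y-H\|^2$ and
$$N=\eta\,(G-\nabla F(X)),\qquad Q=A\hat Y,\qquad V=U+Q,\qquad \Delta=\eta^+\nabla F(X^+)-\eta\nabla F(X).$$
Then $\|N\|\le\eta\sigma$ and $\|E\|^2\le CT$, and (1) reads
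$$Y=X-N-U,\qquad X^+=Y-Q=X-N-V,\qquad U^+=V+\Delta.\tag{4}$$
Since $\mathbf 1^\top A=0$, the matrices $D$ and $Q$ have mean row zero. Hence $\|PV\|^2=\|V\|^2-\eta^2\|g\|^2$.

**Step 1: communication dissipates energy.** The error $E$ is orthogonal to everything determined before the compression. Expanding $X^+=Y-Q$ and $V=U+Q$ with (3) gives
$$
\begin{aligned}
\|PX^+\|^2+\|V\|_M^2&=\|PY\|^2+\|U\|_M^2-2\|Y\|_A^2+2\langle U,(P-A)Y\rangle+\|Y\|_A^2+\|E\|_A^2\\
&=\mathcal E-S+\|E\|_A^2,
\end{aligned}
$$
where
$$\mathcal E=\|P(Y+U)\|^2+\|U\|_M^2,\qquad S=\|PU\|^2+2\langle U,AY\rangle+\|Y\|_A^2 .$$
Now complete the square in $S$ in two ways, and use (3) again:
$$
\begin{aligned}
S&=\|Y+U\|_A^2+\|U\|_{P-A}^2\ \ge\ \rho\,\mathcal E,\\
S+\|E\|_A^2&=\|PV\|^2+\|\hat Y\|_{A-A^2}^2\ \ge\ \|PV\|^2+\|Q\|^2 .
\end{aligned}
$$
Applying each bound to half of $S$ yields
$$\|PX^+\|^2+\|V\|_M^2\le(1-\tfrac\rho2)\mathcal E-\tfrac12\big(\|PV\|^2+\|Q\|^2\big)+\tfrac32\|E\|_A^2 .$$
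Here $Y+U=X-N$ with $N$ centered given $X$, and $\|E\|_A^2\le\frac\gamma2CT=\frac14\alpha bT$. Therefore
$$
\begin{aligned}
\|PX^+\|^2+\|V\|_M^2\le{}&(1-\tfrac\rho2)\big(\|PX\|^2+\|U\|_M^2\big)+\eta^2\sigma^2+\tfrac12\eta^2\|g\|^2\\
&+\tfrac38\alpha bT-\tfrac12\big(\|V\|^2+\|Q\|^2\big).
\end{aligned}\tag{5}
$$

**Step 2: the compression memory.** Since $Y-H^+=(1-\alpha)(Y-H)-\alpha E$,
$$\|Y-H^+\|^2\le\big(1-2\alpha+\alpha^2(1+C)\big)T\le(1-\tfrac74\alpha)T\le(1-\alpha)(1-\tfrac34\alpha)T .$$
By convexity of the squared norm,
$$T^+\le\frac{\|Y-H^+\|^2}{1-\alpha}+\frac{\|Y^+-Y\|^2}{\alpha}.$$
By (4), $Y-Y^+=V+Q+\Delta+N^+$, and by (2), $b/\alpha\le1/32$. Thus
$$bT^+\le(1-\tfrac34\alpha)\,bT+\tfrac18\big(\|V\|^2+\|Q\|^2+\|\Delta\|^2+\eta^2\sigma^2\big).\tag{6}$$

**Step 3: the change in the gradients.** Since $U^+=V+\Delta$ and $0\preceq M\preceq I/\rho$,
$$\|U^+\|_M^2-\|V\|_M^2\le\frac{2\|V\|\|\Delta\|+\|\Delta\|^2}{\rho}\le\frac18\|V\|^2+\Big(\frac8{\rho^2}+\frac1\rho\Big)\|\Delta\|^2.\tag{7}$$
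Add (5), (6) and (7). Since $\frac38\alpha\ge\frac\rho2$ and $\frac1\rho+\frac18\le\frac1{\rho^2}$,
$$\Phi^+\le(1-\tfrac\rho2)\Phi+\tfrac12\eta^2\|g\|^2+\tfrac98\eta^2\sigma^2-\tfrac14\|V\|^2+\frac9{\rho^2}\|\Delta\|^2 .$$
Finally, smoothness, (2) and (4) give
$$\|\Delta\|\le\eta^+L\|X^+-X\|+\varepsilon\le\tfrac\rho{16}\big(\|V\|+\eta\sigma\big)+\varepsilon .$$
So $9\|\Delta\|^2/\rho^2\le\frac{27}{256}(\|V\|^2+\eta^2\sigma^2)+27\varepsilon^2/\rho^2$, and the lemma follows. ∎

## 4. Proofs of the theorems

For $k\ge-1$, the mean iterate moves by $-\eta g$ plus centered noise of second moment at most $\eta^2\sigma^2/n$. By smoothness,
$$a^+\le a-\eta\,\mathbb E[\nabla f(\bar x)^\top g]+\tfrac12L\eta^2\big(\|g\|^2+\sigma^2/n\big)$$
and
$$\|\nabla f(\bar x)-g\|\le L\|PX\|.\tag{8}$$
Using $2u^\top v=|u|^2+|v|^2-|u-v|^2$ and $L\eta\le\frac12$, we get the usual descent inequality
$$a^+\le a-\frac\eta2\|\nabla f(\bar x)\|^2-\frac\eta4\|g\|^2+\frac{\eta L^2}2\|PX\|^2+\frac{L\eta^2\sigma^2}{2n}.\tag{9}$$

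### Proof of Theorem 1

Here $\varepsilon_k=0$. Add $\eta L^2/\rho$ times Lemma 3 to (9). Since $\|PX\|^2\le\Phi$ and $\eta^2L^2/\rho\le\frac12$,
$$a^++\frac{\eta L^2}\rho\Phi^+\le a+\frac{\eta L^2}\rho\Phi-\frac\eta2\|\nabla f(\bar x)\|^2+\frac{L\eta^2\sigma^2}{2n}+\frac{2L^2\eta^3\sigma^2}\rho .$$
Sum over $0\le k\le K-2$, add (9) for $k=-1$, and divide by $\eta K/2$. ∎

### Proof of Theorem 2

We use an elementary comparison. Suppose that $0\le c_k\le1$, $v_k\ge0$, and
$$u_{k+1}\le(1-c_k)u_k+c_kv_k,\qquad v_{k+1}\ge(1-c_k/2)v_k .$$
Then $u_{k+1}-2v_{k+1}\le(1-c_k)(u_k-2v_k)$, and so
$$u_k\le u_0\prod_{j<k}(1-c_j)+2v_k.\tag{10}$$
We also use Bernoulli's inequality in the form $(t+1)^{-r}\ge(1-r/t)\,t^{-r}$ for $r\ge1$. The hypothesis on $m$ gives $\theta/t=\mu\eta\le L\eta\le\rho/16$. Hence (2) holds, and
$$(1-\rho/3)^k\le\prod_{j=0}^{k-1}(1-\mu\eta_j)\le(m/t)^\theta.\tag{11}$$

**The change of stepsize.** Let $e=\|X-\mathbf 1x^{*\top}\|$, so that $e^2$ is the quantity to be bounded. Then $\varepsilon\le\eta(\zeta+Le)/t$. Strong convexity and (8) give
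$$\mu e\le\|\nabla f(\bar x)\|+\mu\|PX\|\le\|g\|+2L\|PX\| .$$
Since $\rho t\ge16\kappa$,
$$\frac{27\varepsilon^2}{\rho^2}\le\frac{54\eta^2\zeta^2}{\rho^2t^2}+\frac{\eta^2\mu^2e^2}4\le\frac{54\eta^2\zeta^2}{\rho^2t^2}+\frac12\eta^2\|g\|^2+2\eta^2L^2\Phi .$$
As $2\eta^2L^2\le\rho/6$, Lemma 3 becomes
$$\Phi^+\le\Big(1-\frac\rho3\Big)\Phi+\eta^2\|g\|^2+s,\qquad s=2\eta^2\sigma^2+\frac{54\eta^2\zeta^2}{\rho^2t^2}.\tag{12}$$

**The optimality gap.** Let $w=3\eta L^2/\rho$ and $\Psi=a+w\Phi$. Add $w$ times (12) to (9), and use $w^+\le w$, $w\eta^2\le\eta/4$ and $\|\nabla f(\bar x)\|^2\ge2\mu a$. This gives
$$\Psi^+\le(1-\mu\eta)a+\Big(1-\frac\rho6\Big)w\Phi+\mu\eta v\le(1-\mu\eta)\Psi+\mu\eta v,\qquad v=\frac{\kappa\eta\sigma^2}{2n}+\frac{3\kappa Ls}\rho .$$
The sequence $v$ is a nonnegative combination of $t^{-1},t^{-2},t^{-4}$. Since $\theta\ge8$, we have $v^+\ge(1-4/t)v\ge(1-\mu\eta/2)v$. By (10) and (11),
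$$a_k\le\Psi_k\le B_k:=(m/t)^\theta\Psi_0+2v_k .$$

**The consensus error.** By (8) and smoothness, $\|g\|^2\le4La+2L^2\Phi$. Hence $\eta^2\|g\|^2\le\eta\rho\Psi\le\rho B/(3\mu)$, and (12) gives
$$\Phi^+\le\Big(1-\frac\rho3\Big)\Phi+\frac\rho3\Big(\frac B\mu+\frac{3s}\rho\Big).$$
The last bracket is a nonnegative combination of powers $t^{-r}$ with $1\le r\le\theta$, and $\theta/t\le\rho/6$. So (10) applies again:
$$\Phi_k\le(1-\rho/3)^k\Phi_0+2B_k/\mu+6s_k/\rho .$$

By strong convexity, $e_k^2\le2a_k/\mu+\Phi_k$. Combining the two bounds,
$$e_k^2\le\frac{4\kappa\eta_k\sigma^2}{\mu n}+\frac{(24\kappa^2+6)s_k}\rho+\frac{4\Psi_0}\mu\Big(\frac mt\Big)^\theta+\Big(1-\frac\rho3\Big)^k\Phi_0 .$$
Substitute $\eta_k$ and $s_k$, and use $\kappa\ge1$. ∎

## 5. Transient times

As in [1], $O(\cdot)$ now treats $L$, $\sigma>0$ and $a_{-1}>0$ as constants, and likewise $\mu,\theta,|x^*|$ in the strongly convex case. Put
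$$R^2=\|X_{-1}\|^2+\|H_0\|^2,\qquad\Gamma=\|\nabla F(X_{-1})\| .$$
Both schedules have $\eta_{-1}\le2\eta_0$. Hence $\|X_0-X_{-1}\|\le2\eta_0(\Gamma+\sigma)$, and then $\|U_0\|\le\eta_0(2\Gamma+\rho\sigma)$. Since $Y_0=X_0-N_0-U_0$ and $b\le1$,
$$\|X_0\|^2+\Phi_0=O\big(R^2+\eta_0^2+\eta_0^2\Gamma^2/\rho\big).\tag{13}$$

**Nonconvex case.** Take the stepsize of [1], namely $1/\eta=\sqrt{L\sigma^2K/(na_{-1})}+16L/\rho$. Then $\eta^2=O(n/K)$, and by (13) the bound of Theorem 1 is
$$O\Big(\frac1{\sqrt{nK}}+\frac{n+R^2}{\rho K}+\frac{n\Gamma^2}{\rho^2K^2}\Big).$$
The first term dominates after
$$K_{\rm nc}=O\Big(\frac{n^3+nR^4}{\rho^2}+n\Big(\frac\Gamma\rho\Big)^{4/3}\Big)$$
iterations. These are Corollary 1 and Theorem 2 of [1]. The initialization conditions of [1] read $R^2,\Gamma^2=O(n)$ in our normalization, and under them
$$K_{\rm nc}=O(n^3/\rho^2).\tag{14}$$

**Strongly convex case.** Take an admissible $m=\Theta(1/\rho)$. We have $\Gamma=O(1+R+\zeta)$ and $a_0\le\frac L2\|\bar x_0-x^*\|^2$. So (13) gives $\Psi_0+\Phi_0=O(1+R^2+\rho\zeta^2)$. By (11) and $(m/t)^\theta\le(m/t)^4$, the bound of Theorem 2 is
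$$O\Big(\frac1{nt}+\frac1{\rho t^2}+\frac{\zeta^2}{\rho^3t^4}+\frac{1+R^2}{(\rho t)^\theta}\Big).$$
The first term dominates after
$$K_{\rm sc}=O\Big(\frac1\rho\Big[n+(n\zeta^2)^{1/3}+\Big(\frac{n(1+R^2)}\rho\Big)^{1/(\theta-1)}\Big]\Big)$$
iterations. This is Theorem 4 of [1], with the exponent $2/(\theta-2)$ improved to $1/(\theta-1)$. The $1$ in $1+R^2$ accounts for $|x^*|$, which [1] suppresses. The conditions of [1] read $R^2=O(n)$ and $\zeta^2=O(n^2)$, and under them
$$K_{\rm sc}=O(n/\rho)\qquad\text{provided that }1/\rho=O(n^{\theta-3}).\tag{15}$$

*Remark.* Corollary 5 of [1] assumes that the inverse spectral gap is polynomial in $n$. It leaves implicit that $\theta$ must be large relative to the degree of $1/\rho$ in $n$. Some such proviso is necessary. Take $f_i(x)=\mu|x|^2/2$ and $|\bar x_{-1}|=1$. Then $|\mathbb E\bar x_k|=\prod_{j=-1}^{k-1}(1-\mu\eta_j)$. At $k\asymp n/\rho$ this is at least $n^{-O(\theta)}$ however small $\rho$ is, whereas $1/(nk)\asymp\rho/n^2$.

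**Choice of parameters.** Let $\alpha=1/(4(1+C))$. For $C\ge1$, the value of $\gamma$ chosen in [1] gives $1/\rho=O(C^3/(1-\lambda_2)^2)$. Then (14) and (15) are the transient times of [1]. The largest $\gamma$ allowed by (2) is at least $1/(1024(1+C)^3)$, which gives the following improvement.

**Corollary 4.** Let $\alpha=1/(4(1+C))$ and $\gamma=\min\{\alpha/2,\alpha^2/(64C)\}$. Under the conditions for (14) and (15), respectively,
$$K_{\rm nc}=O\Big(\frac{n^3(1+C)^6}{(1-\lambda_2)^2}\Big),\qquad K_{\rm sc}=O\Big(\frac{n(1+C)^3}{1-\lambda_2}\Big).$$

Taking $C=0$ gives the uncompressed results of [1]. Its results for biased compressors follow from the construction of [12]. Suppose $\mathbb E|\mathcal C_1(x)-x|^2\le(1-\delta)|x|^2$, and let $\mathcal C_2$ be unbiased with parameter $C_2$. Conditioning on $\mathcal C_1(x)$ shows that $\mathcal C_1(x)+\mathcal C_2(x-\mathcal C_1(x))$ is unbiased with parameter $C=C_2(1-\delta)$, so all the results above apply to it.

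## Appendix. Comparison with the explicit bounds of [1]

This appendix only translates notation and compares constants. Nothing above depends on it.

Our $\rho$ is the quantity $1-\tilde\lambda_2$ of [1]. The hypotheses of its Theorems 1 and 3 imply ours. In particular, its Theorem 3 requires $\theta\ge20$ and $m\ge24\theta\kappa/\rho$. Those theorems measure the initial error by
$$\Lambda_b=\tfrac1n\mathbb E\mathcal L_0^b=\|\check h_0\|^2+4b\|Y_0-H_0\|^2,\qquad\Lambda_v=\mathbb E\mathcal L_0^v=a_0+8\eta_0L^2\Lambda_b/\rho .$$
Put $\tilde U=\eta_0\nabla F(\mathbf 1\bar x_0^\top)$. In [1], $\check h_0$ is defined as $J^{-1}z$, where $J$ has operator norm at most $\sqrt2$ and $\|z\|^2=\|PX_0\|^2+\|\tilde U\|_{A^\dagger}^2$. Hence
$$\|PX_0\|^2+\|\tilde U\|_M^2+b\|Y_0-H_0\|^2\le2\Lambda_b .$$
Also $\|U_0-\tilde U\|_M^2\le\eta_0^2L^2\|PX_0\|^2/\rho$. Young's inequality with parameter $\rho/6$ now gives
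$$\Phi_0\le2\Lambda_b\Big(1+\frac\rho6+\frac{7\eta_0^2L^2}{\rho^2}\Big)\le3\Lambda_b,\qquad\text{and so}\qquad\Psi_0\le2\Lambda_v.\tag{16}$$

**Theorem 1 of [1]** has the five terms of our Theorem 1, with $\Lambda_b$ in place of $\Phi_0$ and coefficients $4,6,168,4,32$. By (16), ours are at most $2,1,4,1,6$.

**Theorem 3 of [1]** has the first three terms of our Theorem 2, with coefficients at least $8,672,3072$ in place of $4,60,1620$. It also has two further nonnegative noise terms, and the initial terms
$$2(1-\rho/6)^k\Lambda_b+70(m/t)^{\theta/2}\Lambda_v/\mu .$$
For $k\ge1$, use (11), (16) and $14\eta_0^2L^2\Lambda_b/\rho^2\le\Lambda_v/\mu$. They bound our two initial terms by the smaller quantity
$$2(1-\rho/6)^k\Lambda_b+9(m/t)^{\theta}\Lambda_v/\mu .$$
For $k=0$, the bound of [1] follows at once from $e_0^2\le2a_0/\mu+\|PX_0\|^2\le2\Lambda_v/\mu+2\Lambda_b$.
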